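\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\title{The Extremal Exponent for Nearly Regular\\
Subhypergraphs of Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-3em}

\begin{abstract}
A hypergraph is \emph{linear} if no two of its edges share two vertices.
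Janzer, Sudakov, and Tomon showed that the number of edges forcing an
$r$-regular subhypergraph in a linear $k$-uniform hypergraph has an exponent
between $2-\frac{r}{(r-1)(k-1)}$ and $2-\frac1{k-1}$. We prove that, for all
$k\ge4$ and $r\ge3$, the smaller exponent is the correct one once an
arbitrarily small fraction of the vertices is allowed to have degree
$2r,3r,\dots,r^2$ instead of $r$. We also obtain a Moore bound with the optimal
exponent for every modulus: for $k,r\ge3$, a linear $k$-uniform hypergraph with
$n^{o(1)}L(n/L)^{k-k/r}$ edges has a nonempty subhypergraph with at most $L$
edges and all degrees divisible by $r$. The main tool is a coupling that
assembles independent random sets of vertices into random trees of hyperedges.
\end{abstract}

\section{Introduction}

The problem of Erd\H os and Sauer, solved by Janzer and Sudakov~\cite{JS}, asks
how many edges force an $r$-regular subgraph in a graph. Dellamonica et
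al.~\cite{DHL} took up the same question for linear hypergraphs. Let
$\cH\subseteq\binom{[n]}k$ be linear. We identify a subhypergraph
$\cF\subseteq\cH$ with its set of edges, and its vertices are those covered by
an edge. A nonempty $\cF$ is \emph{$r$-regular} if all its degrees equal $r$,
and \emph{$r$-divisible} if
\[
        \sum_{e\in\cF}\1_e\equiv0\pmod r .
\]
Thus a $2$-divisible subhypergraph is an even cover. We call $\cF$
\emph{$\eps$-nearly $r$-regular} if it is $r$-divisible, its maximum degree is
at most $r^2$, and all but at most an $\eps$-fraction of its vertices have
degree exactly $r$.

Write $f_r^{(k)}(n)$ for the maximum size of a linear $k$-uniform hypergraph on
$n$ vertices with no $r$-regular subhypergraph. Dellamonica et al.~\cite{DHL}
conjectured that $f_2^{(3)}(n)=n^{1+o(1)}$. They proved the corresponding
statement for bounded divisible degrees: $O(n\log^2n)$ edges force a
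subhypergraph whose degrees are even and at most $12$. Kim~\cite{Kim} showed
that $f_r^{(k)}(n)=o(n^2)$ for all $k,r\ge3$. Janzer, Sudakov, and
Tomon~\cite{JST} proved the conjecture of~\cite{DHL}, and for general fixed $k$
and $r$ they obtained
\begin{equation}\label{eq:JST}
        \Omega\Bigl(n^{2-\frac{r}{(r-1)(k-1)}}\Bigr)
        \le f_r^{(k)}(n)\le n^{2-\frac1{k-1}}(\log n)^{O(1)} .
\end{equation}
The two sides differ by a power of $n$. We know of no better upper bound in the
literature, even when the degrees are only required to be bounded multiples of
$r\ge3$. We close the gap in the exponent for nearly regular subhypergraphs.

\begin{theorem}[Nearly regular subhypergraphs]\label{thm:main}
Let $k\ge4$, $r\ge3$, and $0<\eps<1$, and let $n$ be sufficiently large. Every
linear hypergraph $\cH\subseteq\binom{[n]}k$ contains an $\eps$-nearly
$r$-regular subhypergraph or satisfies
\[
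        |\cH|\le n^{2-\frac{r}{(r-1)(k-1)}+\eps}.
\]
Conversely, there are linear hypergraphs $\cH\subseteq\binom{[n]}k$ with
$\Omega\bigl(n^{2-\frac{r}{(r-1)(k-1)}}\bigr)$ edges in which no nonempty
subhypergraph has all its degrees between $r$ and $r^2$.
\end{theorem}

The proof also controls the size of the subhypergraph. For even covers, the
trade-off between size and density is the hypergraph Moore bound conjectured by
Feige~\cite{Feige}: $C\ell(n/\ell)^{k/2}$ edges force an even cover with
$O(\ell\log n)$ edges. It was proved up to logarithmic factors by Guruswami,
Kothari, and Manohar~\cite{GKM} (see also~\cite{HKM}), and in full by Bandeira
et al.~\cite{BKNPW} and by Schmidhuber and Hastings~\cite{SH}. For linear
hypergraphs we find the exponent that replaces $k/2$ for every larger modulus.

\begin{theorem}[Moore bound modulo $r$]\label{thm:moore}
Let $k\ge3$, $r\ge3$, and $0<\eps<1$, let $n$ be sufficiently large, and let
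$1\le L\le n$. Every linear hypergraph $\cH\subseteq\binom{[n]}k$ contains an
$r$-divisible subhypergraph with at most $L$ edges or satisfies
\[
        |\cH|\le n^{\eps}\,L\Bigl(\frac nL\Bigr)^{k-k/r}.
\]
\end{theorem}

The exponent $k-k/r$ is optimal by Lemma~\ref{lem:lower}. Neither theorem
assumes any relation between $k$ and $r$. In particular, $r$ may be composite
and much larger than $k$.

Our results stop short of determining $f_r^{(k)}(n)$ itself, because we are
unable to remove the few vertices of degree larger than $r$. They also leave
out $k=3$ in Theorem~\ref{thm:main}, where the hypothesis $\theta\ge2$ used in
Lemma~\ref{lem:inputs} fails.

Asymptotic notation refers to $n\to\infty$. Implied constants may depend on
$k$, $r$, $\eps$, and a later parameter $\delta$. We write $\Delta(\cH)$ for
the maximum degree of $\cH$.

\subsection{Overview of the proof}

\paragraph{The level.}
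Suppose that $\cH$ is $K$-partite and roughly regular, with parts of size $n$,
and that we seek a subhypergraph with about $\ell$ edges. As in the
Kikuchi-graph proofs of the Moore bound~\cite{GKM,HKM,SH}, we maintain about
$\ell$ unfinished vertices and add edges that have several vertices among them.
Each such coincidence has probability about $\ell/n$. At the density
$\ell(n/\ell)^{K-K/r}$ we can afford $K-K/r$ coincidences per edge, which
leaves $K/r$ new vertices per edge. This is the ratio of vertices to edges in
an $r$-regular hypergraph.

\paragraph{Staircases.}
The ratio $K/r$ need not be an integer and may be smaller than one, so we add
edges $r$ at a time. The $r$ edges form a tree, which we call a
\emph{staircase}. It has one new vertex in each part, and its other vertices
are \emph{inputs}, to be taken from the unfinished vertices. Linearity implies
that the inputs of a random staircase are only weakly correlated. We deduce
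that the inputs of about $\ell$ independent staircases can be coupled with
independent random vertex sets, one for each input, with only $o(\ell)$
discrepancies.

\paragraph{The butterfly.}
The vertex sets left unfinished by a batch of staircases are strongly
correlated with one another, so we cannot apply the coupling to them directly.
We therefore run many batches side by side and pass the sets along a butterfly
network. The sets arriving at any one batch then have disjoint histories and
are exactly independent. After $s$ layers, all but an $O(1/s)$ fraction of the
vertices have degree $r$.

\paragraph{Removing the defects.}
The construction still works inside a sparse random sample of $\cH$, so it
yields a spread distribution on subhypergraphs. Conditioning on the few
vertices of the wrong degree costs little. The spread lemma then gives $r$ such
subhypergraphs that form a sunflower with a small kernel. The union of the
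petals is nearly regular. Theorem~\ref{thm:main} follows by taking $K=k-1$ and
choosing $\ell$ slightly below the size of the part that carries the largest
degrees.

\paragraph{Related work.}
Pigeonhole and sunflower arguments for regular subhypergraphs appear
in~\cite{DHL,JST}. We use the spread lemma and the choice of a maximal kernel
from the work on the sunflower conjecture~\cite{ALWZ,Rao,FKNP}. The covering
property of staircases is an analogue of the balancedness of rooted trees used
by Bukh and Conlon~\cite{BC}. The coupling is proved by an interpolation in the
style of the Stein--Chen method~\cite{BHJ}. The exponent $k-k/r$ also occurs in
the problem of finding a small subhypergraph of \emph{average} degree at least
$r$, studied for graphs in~\cite{JST2} and for hypergraphs in~\cite{KW}.

\section{Staircases}\label{sec:stairs}

In Sections~\ref{sec:stairs}--\ref{sec:defects} we fix integers $r,K\ge3$ and
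$k\in\{K,K+1\}$, and put
\[
        \theta:=K\Bigl(1-\frac1r\Bigr)\ge2 .
\]
The hypergraph $\cH$ is linear and $k$-partite. It has \emph{large} parts
$V_1,\dots,V_K$ and, if $k=K+1$, one \emph{small} part $V_0$. Conditions on
$V_0$ are to be ignored when $k=K$. The \emph{level} $\ell\ge1$ is a real
number.

Let $m:=|\cH|$, write $d(v)$ for the degree of $v$, and put $\pi(v):=d(v)/m$.
Then $\pi$ is a probability distribution on each part. In this section we
assume that, for some $x,x_0\ge1$,
\begin{equation}\label{eq:mindeg}
 \ell\pi(v)\ge\frac1x\quad(v\notin V_0),\qquad
 \ell\pi(v)\ge\frac1{x_0}\quad(v\in V_0),\qquad
 \Lambda:=\frac m{\ell x^\theta}\ge1 .
\end{equation}
Every vertex of a large part then has degree at least
\begin{equation}\label{eq:D}
        D:=\frac m{\ell x}=\Lambda x^{\theta-1}\ge\Lambda x .
\end{equation}

\subsection{The staircase distribution}

Consider an array with $r$ rows and one column for each part. For $a\in[r]$ and
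$i\in[K]$, shade the cell $(a,i)$ if
\[
 \Bigl[\frac{a-1}r,\frac ar\Bigr]\cap\Bigl(\frac{i-1}K,\frac iK\Bigr]
 \ne\varnothing .
\]
The shaded cells form a monotone lattice path from $(1,1)$ to $(r,K)$. Viewed
as edges between rows and large columns, they form a spanning tree. Comparing
the lengths of the intervals shows that
\begin{equation}\label{eq:cover}
 \text{the shaded cells of any $t$ rows lie in at least $Kt/r$ columns.}
\end{equation}

In each large column, merge the shaded cells into a single \emph{slot}, called
the \emph{centre} of the column. In the small column, the centre is the cell in
the first row. Every other cell is a slot of its own, called an \emph{input}.
Let $d_\sigma$ be the number of rows containing the slot $\sigma$.

Starting from any \emph{root} row, we can order the rows so that each later row
meets the earlier ones in exactly one slot, its \emph{entry slot}. Entry slots
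are centres of large columns. In total there are $p:=r(k-1)+1$ slots.

A \emph{staircase} $g$ assigns a vertex $g_\sigma\in V_i$ to each slot $\sigma$
of column $i$, in such a way that every row becomes an edge of $\cH$. To sample
a random staircase, choose the root row uniformly from $\cH$. Then choose each
later row uniformly among the edges through the vertex in its entry slot. The
resulting distribution is
\[
        \gamma(g)=m^{-r}\prod_\sigma\pi(g_\sigma)^{1-d_\sigma},
\]
which does not depend on the root. In particular, each slot has distribution
$\pi$. For a set $I$ of slots, let $\gamma_I$ be their joint distribution.

\begin{lemma}\label{lem:inputs}
The inputs of a random staircase are weakly correlated: for every set $I$ of at
least two inputs and every assignment $u$ of vertices to $I$,
\[
        \gamma_I(u)\le\frac{x_0^{\,r}}{\Lambda\ell}
        \prod_{\sigma\in I}\bigl(\ell\pi(u_\sigma)\bigr).
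\]
\end{lemma}

\begin{proof}
We use one consequence of linearity repeatedly. Given all earlier rows, a
non-root row has a prescribed vertex in a prescribed slot other than its entry
slot with probability at most $1/D$.

Declare the slots of $I$ \emph{known}. Whenever a row contains two known slots,
declare the row \emph{fixed} and all its slots known, and continue until
nothing changes. By linearity, all staircases that agree with $u$ on $I$ have
the same vertices in the known slots. At most $r$ slots of $I$ lie in the small
column.

Suppose first that no row is fixed. Then the slots of $I$ lie in distinct rows.
Rooting at the row of some $\sigma\in I$ gives
$\gamma_I(u)\le\pi(u_\sigma)D^{-(|I|-1)}$. By \eqref{eq:mindeg} and
\eqref{eq:D}, the ratio of this quantity to
$\prod_{\tau\in I}(\ell\pi(u_\tau))$ is at most
\[
        \frac{x_0^{\,r}}\ell\Bigl(\frac xD\Bigr)^{|I|-1}
        \le\frac{x_0^{\,r}}{\Lambda\ell}.
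\]

Now suppose that some row is fixed, and take it as the root. Let $b$ be the
number of slots of $I$ in large columns. It suffices to prove that
$x^b\gamma_I(u)\le1/(\Lambda\ell)$. Divide the fixed rows into
\emph{clusters}, which are the connected components under the relation of
sharing a slot. If a cluster has $t$ rows and contains $c$ centres of large
columns, then it has $t+c-1$ shaded cells. By \eqref{eq:cover}, the number of
its inputs in large columns is
\[
        Kt-(t+c-1)\le(\theta-1)t+1 .
\]
The cluster therefore contributes at most $x(D/\Lambda)^t$ to the product
$x^b$. We bound $\gamma_I(u)$ by exposing the rows in order, and group the
factors as follows.

\emph{The root cluster.} Its rows take their prescribed values with probability
at most $m^{-1}D^{-(t-1)}=D^{-t}/(\ell x)$. Its total contribution to
$x^b\gamma_I(u)$ is at most $1/(\Lambda\ell)$.

\emph{Any other cluster.} Its own rows give a factor $D^{-t}$. Let $\sigma$ be
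the entry slot of its first row, and consider the earliest row containing
$\sigma$. That row is not fixed, since otherwise it would belong to the
cluster. Hence it is not the root, and $\sigma$ is its only known slot. As
$\sigma$ is not its entry slot, it gives a further factor $1/D$. This row
contains no slot of $I$ and is used for only one cluster. The total
contribution is at most $x(D/\Lambda)^tD^{-t-1}\le1$.

\emph{A row that is not fixed and contains a slot of $I$.} It contains exactly
one such slot, and contributes at most $x/D\le1$.

Multiplying the contributions proves the lemma.
\end{proof}

\subsection{Decoupling the inputs}

A \emph{Poisson sample} of intensity $\mu$ on a finite set is a random multiset
in which the multiplicities of the elements $z$ are independent Poisson
variables with means $\mu(z)$. We regard multisets as integer vectors. The
image of a Poisson sample under a map is again a Poisson sample. Two Poisson
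samples of intensities $\mu$ and $\mu'$ can be coupled at expected
$\ell_1$-distance $\norm{\mu-\mu'}_1$.

We need three standard facts about a Poisson sample $P$ of intensity $\mu$ and
a Lipschitz function $h$; see~\cite{LP}. With
$\nabla_zh(P):=h(P+\1_z)-h(P)$, they are
\begin{equation}\label{eq:poisson}
\begin{gathered}
 \mu(z)\,\E h(P+\1_z)=\E\bigl[P(z)h(P)\bigr],\qquad
 \frac{\partial}{\partial\mu(z)}\E h(P)=\E\nabla_zh(P),\\
 \Var h(P)\le\sum_z\mu(z)\,\E\bigl(\nabla_zh(P)\bigr)^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $\nu$ be a probability distribution on a finite product
$U_1\times\dots\times U_J$, with positive marginals $\nu_1,\dots,\nu_J$.
Suppose that
\[
        \nu_I(u)\le\frac\alpha\ell\prod_{j\in I}\bigl(\ell\nu_j(u_j)\bigr)
\]
for all $I\subseteq[J]$ with $|I|\ge2$ and all $u$. Let $Y_1,\dots,Y_J$ be the
coordinate projections of one Poisson sample of intensity $\ell\nu$. Let
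$X_1,\dots,X_J$ be independent Poisson samples of intensities
$\ell\nu_1,\dots,\ell\nu_J$. For every $0<\tau<1$ there is a coupling with
\[
 \E\sum_j\norm{X_j-Y_j}_1
 \le J\ell\Bigl(2\tau+(2/\tau)^{J/2}\sqrt\alpha\Bigr).
\]
In particular, if $J$ is fixed and $\alpha=o(1)$, there is a coupling at
expected distance $o(\ell)$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ let $Z^t:=X^t+Y^t$. Here $X^t$ is distributed as
$(X_1,\dots,X_J)$ with $\ell$ replaced by $t\ell$, the tuple $Y^t$ is
distributed as $(Y_1,\dots,Y_J)$ with $\ell$ replaced by $(1-t)\ell$, and the
two are independent. Then $Z^0$ and $Z^\tau$ can be coupled at expected
distance at most $2J\tau\ell$. By Kantorovich--Rubinstein duality, it remains
to show that
\begin{equation}\label{eq:derivative}
        \Bigl|\frac{d}{dt}\E h(Z^t)\Bigr|\le J\ell\,(2/t)^{J/2}\sqrt\alpha
\end{equation}
for every function $h$ that is $1$-Lipschitz in the $\ell_1$-distance.

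Put $\xi_j(v):=X^t_j(v)/(t\ell\nu_j(v))-1$. These variables are independent and
centred, with variances $1/(t\ell\nu_j(v))$. By the first identity in
\eqref{eq:poisson}, adding the point $u_j$ to $Z_j^t$ for each $j\in I$ has the
same effect on $\E h(Z^t)$ as inserting the factor
$\prod_{j\in I}(1+\xi_j(u_j))$. The second identity therefore gives
\[
 \frac d{dt}\E h(Z^t)
 =\ell\,\E\Bigl[h(Z^t)\sum_u\nu(u)
   \Bigl(\sum_j\xi_j(u_j)+1-\prod_j\bigl(1+\xi_j(u_j)\bigr)\Bigr)\Bigr]
 =-\ell\,\E\bigl[h(Z^t)R\bigr],
\]
where $R:=\sum_{|I|\ge2}\sum_u\nu_I(u)\prod_{j\in I}\xi_j(u_j)$. The monomials
in $R$ are centred and orthogonal, so $\E R=0$ and
\[
 \E R^2=\sum_{|I|\ge2}\sum_u
 \frac{\nu_I(u)^2}{\prod_{j\in I}(t\ell\nu_j(u_j))}
 \le\Bigl(\frac2t\Bigr)^J\frac\alpha\ell .
\]
The variance bound in \eqref{eq:poisson} gives
$\Var h(Z^t)\le Jt\ell+J^2(1-t)\ell\le J^2\ell$. Now \eqref{eq:derivative}
follows from the Cauchy--Schwarz inequality.
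\end{proof}

\section{Subhypergraphs with few defects}\label{sec:butterfly}

For this section and the next, fix $0<\eps<1$, put $\eta:=\eps/(20kr)$, and
assume that
\begin{equation}\label{eq:sizes}
        1\le\ell\le n,\qquad
        |V_i|\le n\ \text{ for every part},\qquad
        |V_0|\le n^{4\eta}\ell .
\end{equation}
A \emph{defect} of a subhypergraph is a vertex whose degree is not divisible by
$r$.

\begin{proposition}\label{prop:few}
Let $0<\delta<1$ and let $n$ be sufficiently large. Assume \eqref{eq:sizes}, and
suppose that
\[
        |\cH|\ge n^{\eps/2}\,\ell\Bigl(\frac n\ell\Bigr)^\theta,
        \qquad
        \Delta(\cH)\le n^{-\eta}\frac{|\cH|}\ell .
\]
Then $\cH$ has a subhypergraph $\cF$ with $\ell\le|\cF|\le O(\ell)$, maximum
degree at most $r$, and at most $\delta|\cF|$ defects.
\end{proposition}

We begin by arranging \eqref{eq:mindeg}. Repeatedly delete any vertex of $V_i$
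whose degree is below $|\cH|/(2k|V_i|)$, where $|\cH|$ and $|V_i|$ denote the
original sizes. At least half of the edges survive, and we work with the
surviving hypergraph. It satisfies \eqref{eq:mindeg} with $x=2kn/\ell$,
$x_0=2kn^{4\eta}$, and $\Lambda=\Omega(n^{\eps/2})$. Moreover,
\begin{equation}\label{eq:small}
        \frac{x_0^{\,r}}\Lambda=o(1),\qquad
        \max_v\ell\pi(v)=o(1),\qquad
        \min_vd(v)\ge\frac\Lambda{x_0}\ge n^{\eps/4}.
\end{equation}
Linearity gives $|\cH|\le n^2$. Since $\theta\ge2$, the density hypothesis
therefore implies $\ell\ge n^{\eps/2}$.

\subsection{The butterfly and its threads}

List the slots of column $i$ as $\sigma_{i,0},\sigma_{i,1},\dots,\sigma_{i,h_i}$,
starting with the centre. The slots partition the column, so
\begin{equation}\label{eq:column}
        \sum_{c=0}^{h_i}d_{\sigma_{i,c}}=r .
\end{equation}
The \emph{predecessor} of an input $\sigma=\sigma_{i,c}$ is
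$\sigma^-:=\sigma_{i,c-1}$. Let $J$ be the number of inputs, and fix a
bijection $\sigma\mapsto j(\sigma)$ from the inputs to $\Z_J$.

Set $s:=\lceil24rk^2/\delta\rceil$ and $W:=J^s$. A \emph{station} is a pair
$\omega=(t,w)\in[s]\times\Z_J^s$, and $t$ is its \emph{layer}. For $t\ge2$ and
an input $\sigma$, the \emph{$\sigma$-parent} of $\omega$ is
\[
        \omega^\sigma:=\bigl(t-1,\;w+j(\sigma)\mathbf e_t\bigr),
\]
where $\mathbf e_t$ is the $t$-th unit vector. For fixed $\sigma$, this is a
bijection between consecutive layers.

Link each pair $(\omega,\sigma)$ of this kind to $(\omega^\sigma,\sigma^-)$. The
links divide the station--slot pairs into paths, which we call \emph{threads}.
A thread stays in one column and visits each layer at most once. It is
\emph{complete} if it runs from $\sigma_{i,0}$ to $\sigma_{i,h_i}$. An
incomplete thread lies within the first $r$ or the last $r$ layers.

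We reserve a separate set of vertices for each thread. Let $M=O(1)$ be the
number of threads, and label each vertex of $\cH$ by a thread. A staircase
\emph{fits} the station $\omega$ if, for every slot $\sigma$, the vertex
$g_\sigma$ is labelled by the thread of $(\omega,\sigma)$. Let $\gamma^\omega$
be $\gamma$ conditioned on fitting $\omega$.

\begin{lemma}\label{lem:labels}
The labels can be chosen so that, for every station $\omega$, a random
staircase fits $\omega$ with probability $(1+o(1))M^{-p}$, and
\[
        \gamma^\omega(g_\sigma=v)=(1+o(1))M\pi(v)
\]
uniformly over the slots $\sigma$ and the vertices $v$ of the corresponding
part that are labelled by the thread of $(\omega,\sigma)$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. Since $\max_v\pi(v)=o(1)$,
Chebyshev's inequality shows that, with high probability, each label has
$\pi$-mass $(1+o(1))/M$ in each part.

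The edges through a vertex $v$ are disjoint outside $v$, and there are at least
$n^{\eps/4}$ of them. By Chernoff's inequality and a union bound, the following
also holds with high probability: for every $v$ and every choice of labels for
the other $k-1$ parts, a $(1+o(1))M^{-(k-1)}$ fraction of the edges through $v$
carry those labels.

Fix a labelling with both properties. Let $v$ have the label of
$(\omega,\sigma)$, and root the staircase at a row containing $\sigma$. Given
$g_\sigma=v$, each of the $r$ rows in turn is a uniform edge through a vertex
that has already been chosen. Hence
\[
 \gamma\bigl(g_\sigma=v\text{ and $g$ fits }\omega\bigr)
 =(1+o(1))\,\pi(v)M^{-r(k-1)} .
\]
Summing over $v$ gives the first claim, and dividing gives the second.
\end{proof}

\subsection{Filling the stations}

For a multiset $P^\omega$ of staircases, let $P^\omega_\sigma$ be the multiset
of vertices that they place in the slot $\sigma$.

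\begin{lemma}\label{lem:fill}
There are jointly distributed multisets $P^\omega$, one for each station, such
that $P^\omega$ is a Poisson sample of intensity $\ell\gamma^\omega$ and linked
slots nearly agree:
\begin{equation}\label{eq:agree}
        \E\bigl\lVert P^\omega_\sigma-P^{\omega^\sigma}_{\sigma^-}\bigr\rVert_1
        =o(\ell)
\end{equation}
for every input $\sigma$ and every station $\omega$ outside the first layer.
\end{lemma}

\begin{proof}
Give each station an independent random seed. We construct the samples layer by
layer. We maintain that $P^{(t,w)}$ is a function of the seeds of those
stations $(t',w')$ for which $t'\le t$ and $w'$ agrees with $w$ in the
coordinates $t+1,\dots,s$. In the first layer, each sample is drawn using its
own seed.

Let $\omega=(t,w)$ with $t\ge2$, and put
$X_\sigma:=P^{\omega^\sigma}_{\sigma^-}$ for each input $\sigma$. The multiset
$X_\sigma$ depends only on seeds of stations with $w'_t=w_t+j(\sigma)$. Hence
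the $X_\sigma$ are \emph{independent} Poisson samples. Linked pairs belong to
the same thread. By Lemma~\ref{lem:labels}, the intensity of $X_\sigma$ is
therefore within $\ell_1$-distance $o(\ell)$ of $\ell$ times the
$\sigma$-marginal of $\gamma^\omega$.

Lemma~\ref{lem:labels} also shows that $\gamma^\omega\le2M^p\gamma$, and that
each one-slot marginal of $\gamma^\omega$ is at least $\pi$ on its support. By
Lemma~\ref{lem:inputs} and \eqref{eq:small}, the joint distribution of the
inputs under $\gamma^\omega$ satisfies the hypothesis of
Lemma~\ref{lem:decouple} with $\alpha=2M^px_0^{\,r}/\Lambda=o(1)$.

Composing these couplings, we can couple $(X_\sigma)_\sigma$ with a Poisson
sample of intensity $\ell\gamma^\omega$ so that \eqref{eq:agree} holds. Use the
seed of $\omega$ to draw $P^\omega$ from its conditional distribution given
$(X_\sigma)_\sigma$ in this coupling. It has the required distribution and
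depends only on the permitted seeds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $\cF_0$ be the multiset of all rows of all staircases in the samples of
Lemma~\ref{lem:fill}. The size of each sample is Poisson with mean
$\ell\to\infty$. Hence, with high probability,
\begin{equation}\label{eq:size}
        \tfrac12rsW\ell\le|\cF_0|\le2rsW\ell .
\end{equation}
A vertex $v$ can occur only in the station--slot pairs of the thread that
labels it. Let $y_0,y_1,\dots$ be its multiplicities along that thread. Call
$v$ \emph{good} if the thread is complete and all the $y_c$ equal $1$, and
\emph{bad} otherwise. By \eqref{eq:column}, every good vertex has degree $r$ in
$\cF_0$.

We bound the total degree of the bad vertices. Incomplete threads lie in at
most $2r$ layers, so they contribute at most $2r\cdot W\cdot rk\ell$ in
expectation. On a complete thread, a bad vertex has degree at most
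\[
 r\max_cy_c\le r\Bigl(y_0\1_{\{y_0\ge2\}}+2\sum_{c\ge1}|y_c-y_{c-1}|\Bigr).
\]
Here $y_0$ is Poisson with mean $O(\ell\pi(v))$. The first term therefore has
total expectation $O\bigl(\sum_v\ell^2\pi(v)^2\bigr)=o(\ell)$ by
\eqref{eq:small}. The second has total expectation $o(\ell)$ by
\eqref{eq:agree}. By Markov's inequality, there is an outcome in which
\eqref{eq:size} holds and the bad vertices have total degree at most
$6r^2kW\ell$.

Obtain $\cF$ from $\cF_0$ by deleting every edge that contains a bad vertex.
Then $\cF$ has maximum degree at most $r$, and
$|\cF|\ge rsW\ell/4\ge\ell$. Every defect of $\cF$ lies in a deleted edge, so
there are at most $6r^2k^2W\ell\le\delta|\cF|$ defects.

It remains to check that no edge occurs twice in $\cF$. Given two occurrences
of an edge, take one whose layer is maximal. Its row contains a centre, and the
vertex $v$ in that centre is good. The thread of $v$ begins at this station and
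slot. The other occurrence contains $v$ and is not in a later layer, so it uses
the same station and slot. Since $y_0=1$, both occurrences come from the same
staircase. But two distinct rows share at most one slot, and distinct slots of
a station carry distinct labels. The two rows are therefore different edges, a
contradiction.
\end{proof}

\section{Removing the defects}\label{sec:defects}

\begin{theorem}\label{thm:partite}
Let $n$ be sufficiently large. Assume \eqref{eq:sizes}, and suppose that
\[
        |\cH|\ge n^{\eps}\,\ell\Bigl(\frac n\ell\Bigr)^\theta,
        \qquad
        \Delta(\cH)\le n^{-3\eta}\frac{|\cH|}\ell .
\]
Then $\cH$ contains an $\eps$-nearly $r$-regular subhypergraph with $O(\ell)$
edges.
\end{theorem}

A random subset $S$ of a finite set is \emph{$q$-spread} if
$\Prob(T\subseteq S)\le q^{|T|}$ for every set $T$. We use the spread lemma of
Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} in the sharpened form
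of~\cite{FKNP,Rao}.

\begin{lemma}[Spread lemma]\label{lem:spread}
There is an absolute constant $C$ with the following property. Let $S$ be
$q$-spread and always of size at most $b$, where $b\ge2$. Let $A$ contain each
element of the ground set independently with probability $\rho\ge Cq\log b$.
Then, with probability at least $1/2$, the set $A$ contains a set in the
support of $S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Put $m:=|\cH|$, $q:=n^{-\eta}$, and $\delta:=\eps\eta/(6r)$.

\emph{Sampling.} Select each vertex and each edge of $\cH$ independently with
probability $q$. Let $\cH'$ consist of the selected edges all of whose vertices
are selected. The mean of $|\cH'|$ is $q^{k+1}m$, and its variance is at most
\[
        q^{k+1}m+km\Delta(\cH)q^{2k+1}=o\bigl((q^{k+1}m)^2\bigr).
\]
Thus $|\cH'|\ge q^{k+1}m/2$ with high probability. Given that a vertex is
selected, the edges through it survive independently with probability $q^k$.
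Since $q^kn^{-3\eta}m/\ell\ge n^{\eps/2}$, Chernoff's inequality gives
$\Delta(\cH')\le2q^kn^{-3\eta}m/\ell$ with high probability.

When both events hold, $\cH'$ satisfies the hypotheses of
Proposition~\ref{prop:few}. In that case let $\cF\subseteq\cH'$ be a
subhypergraph provided by the proposition, chosen by a fixed rule. Let $S$ be
the set consisting of the vertices and the edges of $\cF$. Every element of $S$
has been selected.

\emph{Fixing the defects.} There are $O(\ell)$ possible values of $|\cF|$.
Given $|\cF|=t$, the degree vector of $\cF$ modulo $r$ has at most $\delta t$
nonzero entries, so it takes at most $n^{2\delta t}$ values. Hence there are an
integer $t$ with $\ell\le t\le O(\ell)$ and a vector $\varphi$ such that the
event
\[
 \cE:=\bigl\{\cF\text{ is defined},\ |\cF|=t,\
 \deg_\cF\equiv\varphi\ (\mathrm{mod}\ r)\bigr\}
\]
has probability at least $n^{-3\delta t}$.

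\emph{A small kernel.} Choose a set $T$ that maximizes
$q^{-|T|/2}\,\Prob(T\subseteq S\mid\cE)$. Comparing with the empty set gives
\[
        q^{|T|/2}\le\Prob(T\subseteq S\mid\cE)\le q^{|T|}n^{3\delta t},
\]
so $|T|\le6\delta t/\eta=\eps t/r$. By maximality, $S\setminus T$ is
$\sqrt q$-spread when conditioned on $\cE$ and on $T\subseteq S$.

Colour the vertices and edges of $\cH$ independently and uniformly with $2r$
colours. Since $|S|\le(k+1)t=O(n)$ and $\sqrt q\log n=o(1)$,
Lemma~\ref{lem:spread} applies to each colour class. In some colouring, at
least $r$ classes therefore contain a possible value of $S\setminus T$. We
obtain outcomes $\cF_1,\dots,\cF_r$ in $\cE$ whose sets $S_1,\dots,S_r$ satisfy
$S_a\cap S_b=T$ whenever $a\ne b$.

\emph{The union of the petals.} Let $\cF_T$ be the set of edges in $T$, and put
\[
        \cF^*:=\bigcup_{a=1}^r(\cF_a\setminus\cF_T).
\]
This is a disjoint union with at most $rt=O(\ell)$ edges. The vertices of
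$\cF_T$ belong to every $\cF_a$, so they lie in $T$.

Let $v\notin T$ be a vertex of $\cF_a$. It belongs to no other $\cF_b$, so
$\varphi(v)=0$ and its degree in $\cF_a$ is $r$. None of its edges lies in
$\cF_T$, so its degree in $\cF^*$ is $r$ as well.

Now let $v\in T$. Its degrees in $\cF_1,\dots,\cF_r$ lie in $[1,r]$ and are
congruent modulo $r$, so they are equal. Its degree in $\cF^*$ is then
$r\bigl(\deg_{\cF_1}(v)-\deg_{\cF_T}(v)\bigr)\in\{0,r,\dots,r^2\}$.

Each $\cF_a$ has at least $kt/r$ vertices. Hence $\cF^*$ has at least
$kt-r|T|\ge t$ vertices of degree $r$, and at most $|T|\le\eps t$ other
vertices. So $\cF^*$ is $\eps$-nearly $r$-regular.
\end{proof}

\section{The extremal exponents}\label{sec:exponents}

\subsection{The random construction}

Both lower bounds come from the deletion method. For exactly regular
subhypergraphs, the resulting exponent is the one in \eqref{eq:JST}, due
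to~\cite{JST}. We include the calculation because we must exclude a larger
family.

\begin{lemma}\label{lem:lower}
Let $k,r\ge3$, let $n_1,\dots,n_k\ge\ell\ge1$ be integers, and put
$\mu:=\ell\prod_i(n_i/\ell)^{1-1/r}$. Suppose that $\mu\le n_in_j$ for all
$i\ne j$. Then there is a linear $k$-partite hypergraph with parts of sizes
$n_1,\dots,n_k$ and $\Omega(\mu)$ edges in which every nonempty subhypergraph of
minimum degree at least $r$ has more than $r^2\ell$ edges.
\end{lemma}

\begin{proof}
Include each possible edge independently with probability $c\mu/\prod_in_i$,
where $c>0$ is a small constant. A subhypergraph with $t\le r^2\ell$ edges and
minimum degree at least $r$ has at most $t/r$ vertices in each part. In part
$i$ there are at most $(er^2n_i/t)^{t/r}$ choices for these vertices. Given the
vertices, there are at most $(et^{k-1})^t$ choices for the edges. The expected
number of such subhypergraphs is therefore at most
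\[
 \Bigl(O(c)\,\frac\mu t\prod_i\Bigl(\frac t{n_i}\Bigr)^{1-1/r}\Bigr)^t
 =\Bigl(O(c)\Bigl(\frac t\ell\Bigr)^{k-k/r-1}\Bigr)^t\le2^{-t}.
\]
The expected number of pairs of edges sharing two vertices is at most
$c\mu\sum_{i<j}c\mu/(n_in_j)\le k^2c^2\mu$. Delete one edge from every such
subhypergraph and from every such pair. For small $c$, at least $c\mu/2-1$
edges remain in expectation. If $\mu$ is bounded, a single edge suffices.
\end{proof}

With $k$ equal parts, the lemma shows that the exponent $k-k/r$ in
Theorem~\ref{thm:moore} cannot be lowered.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K:=k-1$, so that the exponent in the theorem is $2-1/\theta$. Suppose
that $m:=|\cH|>n^{2-1/\theta+\eps}$.

In each edge, mark a vertex of largest degree. All degrees are at most $n/2$ by
linearity. Hence there is a power of two $\Delta\le n$ such that
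$\Omega(m/\log n)$ edges have their marked vertex of degree in
$(\Delta/2,\Delta]$. Partition the vertices at random into $V_0,\dots,V_K$, and
keep those of these edges that meet every part and have their marked vertex in
$V_0$. Each is kept with probability at least $k^{-k}$. After discarding
isolated vertices, we obtain a $k$-partite hypergraph $\cH_1$ with
\[
        m_1:=|\cH_1|=\Omega(m/\log n),\qquad
        \Delta(\cH_1)\le\Delta,\qquad
        |V_0|\le2km/\Delta .
\]

Set $\ell:=n^{-3\eta}m_1/\Delta$. Since $\Delta\le n$ and $m_1\le n\Delta$, we
have $1\le n^{-1-3\eta}m_1\le\ell\le n$. Also
$|V_0|=O(n^{3\eta}\ell\log n)\le n^{4\eta}\ell$. Thus \eqref{eq:sizes} and the
degree hypothesis of Theorem~\ref{thm:partite} hold. For the density
hypothesis,
\[
 \frac{m_1}{\ell(n/\ell)^\theta}
 =\frac{m_1\ell^{\theta-1}}{n^\theta}
 \ge n^{-3\eta(\theta-1)}\frac{m_1^\theta}{n^{2\theta-1}}
 \ge n^{\theta\eps-3\eta(\theta-1)-o(1)}\ge n^\eps,
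\]
because $2\le\theta\le k$. Theorem~\ref{thm:partite} now gives an $\eps$-nearly
$r$-regular subhypergraph.

For the converse, put $n':=\lfloor n/k\rfloor$ and
$\ell:=\lceil(n')^{1-1/\theta}\rceil$. Apply Lemma~\ref{lem:lower} with one part
of size $\ell$ and $k-1$ parts of size $n'$. Here
$\mu=\ell(n'/\ell)^\theta\le\ell n'$ and $\mu=\Omega(n^{2-1/\theta})$. Every
edge meets the part of size $\ell$, so a subhypergraph of maximum degree at
most $r^2$ has at most $r^2\ell$ edges. By the lemma, such a subhypergraph
cannot be nonempty with minimum degree at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
Take $K:=k$, so that $\theta=k-k/r$, and suppose that
$|\cH|>n^\eps L(n/L)^\theta$. Since $|\cH|\le n^2$ and $\theta\ge2$, we have
$L\ge n^\eps$.

Pass to a $k$-partite subhypergraph with $m_1\ge k^{-k}|\cH|\ge n$ edges. Split
each vertex into as few copies as possible, sharing its edges among them, so
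that every degree is at most $\lceil m_1/n\rceil$. The resulting hypergraph
$\cH_1$ is linear, and each of its parts has at most $2n$ vertices.

We apply Theorem~\ref{thm:partite} with $2n$ in place of $n$ and $\eps/2$ in
place of $\eps$. Accordingly, let $\eta:=\eps/(40kr)$, and take
$\ell:=L/(2n)^{4\eta}\ge1$. For large $n$,
\[
 \Delta(\cH_1)\le\frac{2m_1}n\le(2n)^{-3\eta}\frac{m_1}\ell,
 \qquad
 \frac{m_1}{\ell(2n/\ell)^\theta}
 =\Omega\bigl(n^{\eps-4\eta(\theta-1)}\bigr)\ge(2n)^{\eps/2}.
\]
So $\cH_1$ has an $r$-divisible subhypergraph with $O(\ell)\le L$ edges.
Merging the copies of a vertex adds their degrees, so the corresponding edges
of $\cH$ also form an $r$-divisible subhypergraph.
\end{proof}

\end{document}
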